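\documentclass{amsart}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{rem}{Remark}
\newtheorem{exmp}{Example}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Wigner's type theorem for isospectral states]
{Wigner's type theorem for linear operators which send isospectral states to isospectral states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be an infinite-dimensional complex Hilbert space and let ${\mathcal S}_{\alpha}(H)$ be the set of all states on $H$ with a given sequence of eigenvalues $\alpha$.
We consider bounded linear operators which send ${\mathcal S}_{\alpha}(H)$ into a class ${\mathcal S}_{\lambda}(H')$; neither injectivity nor surjectivity is assumed.
Every such operator is an orthogonal mixture of a constant term and of operators induced by linear or conjugate-linear isometries, provided that $\alpha$ has two distinct non-zero terms or $\liminf j^{2}\lambda_{j}=0$.
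The same holds if the images of the states from ${\mathcal S}_{\alpha}(H)$ are only known to be states with the same finite R\'enyi entropy of one order $q\le 1/2$, or states of bounded rank with the same von Neumann entropy.
These conditions are sharp. Using the Dirichlet Laplacian, we construct a quantum channel of a different kind which sends every pure state to a state with the eigenvalues $6/(\pi j)^{2}$, and a similar channel for projections of any finite rank.
\end{abstract}

\maketitle

\section{Introduction}
A state of a quantum system is a positive operator of trace one on a complex Hilbert space $H$.
Two states are {\it isospectral} if they have the same non-zero eigenvalues with the same multiplicities.
The pure states form one isospectral class.
More generally, so does $k^{-1}{\mathcal P}_{k}(H)$, where ${\mathcal P}_{k}(H)$ is the set of all projections of rank $k$.

By Wigner's theorem, a transformation of pure states which preserves the transition probability comes from a linear or conjugate-linear isometry.
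Its extensions to ${\mathcal P}_{k}(H)$ due to Moln\'ar \cite[Section 2.1]{Molnar} and Geh\'er \cite{Geher} pass through linear operators preserving ${\mathcal P}_{k}(H)$, and such operators were studied for their own sake in \cite{ACh,SChM,Stormer}.
Pankov \cite{Pankov} allowed the rank to change.
For infinite-dimensional $H$ he determined the linear operators sending ${\mathcal P}_{k}(H)$ injectively into ${\mathcal P}_{m}(H')$, under the condition that the ranges of any two of the resulting projections meet in dimension at least $m-k$.
For $k=m$ injectivity was removed in \cite{PP} when $k=1$ (see also \cite{HouQi}) and by Plevnik \cite{Plevnik} for all $k$.
The latter paper also settles the case $\dim H=2$ for arbitrary $m$ and gives finite-dimensional examples which show the difficulty of the general problem.
For classes other than projections, linear maps between unitary orbits of matrices of the same size were studied by Li and Tsing \cite{LiTsing}.
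Related questions in quantum information theory concern channels preserving the entropy of every state \cite{LiBusch} and subspaces of equally entangled vectors \cite{LZCS}.

We ask when a linear operator sending an {\it arbitrary} isospectral class into an {\it arbitrary} isospectral class is built from Wigner's symmetries.
Let $H$ be infinite-dimensional.
We show that this is always so if the first class is not of the form $k^{-1}{\mathcal P}_{k}(H)$.
For projections, in particular for pure states, there is a threshold.
The statement holds if the eigenvalues in the second class decrease faster than $j^{-2}$ along a subsequence, and it fails at the rate $j^{-2}$.
We also show that the whole spectrum of the image can be replaced by one number: a R\'enyi entropy of order $q$ is sufficient if and only if $q\le 1/2$.

Grassmann graphs and the identity $P^{2}=P$ are of no use for general states.
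Instead, we rotate a vector towards a suitable weakly null sequence and obtain, in the limit, a family of $2\times 2$ operator matrices.
This is in the spirit of the analysis of weakly null sequences in operator ideals by rows and columns \cite{Arazy}.
The family is studied by means of Fredholm determinants and the operator Fej\'er--Riesz theorem.
The exceptional operators come from the fact that the Dirichlet spectrum of $(-i\,d/dt-\zeta)^{2}$ on an interval does not depend on the real number $\zeta$.

\section{Results}
Let $H$ and $H'$ be complex Hilbert spaces, not necessarily separable.
Unless the contrary is stated, {\it $H$ is infinite-dimensional}.
We write ${\mathcal T}_{s}(H)$ for the real Banach space of self-adjoint trace class operators on $H$, and $xy^{*}$ for the operator $z\mapsto\langle z,y\rangle x$.
Let $\alpha=(\alpha_{1},\alpha_{2},\dots)$ be a non-increasing sequence of non-negative numbers with sum $1$.
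The isospectral class ${\mathcal S}_{\alpha}(H)$ consists of all states $\sum_{i}\alpha_{i}x_{i}x^{*}_{i}$ with orthonormal $x_{i}$.
We call $\alpha$ {\it flat} if all its non-zero terms are equal, i.e. if ${\mathcal S}_{\alpha}(H)=k^{-1}{\mathcal P}_{k}(H)$ for some $k$.

\begin{exmp}\label{ex-st}{\rm
Take an at most countable (possibly empty) family of isometries $U_{j}:H\to H'$, each of them linear or conjugate-linear, numbers $p_{j}>0$ and a positive operator $C$ on $H'$ such that
$$\sum_{j}p_{j}+\tr C=1\;\mbox{ and }\;CU_{j}=0\;\mbox{ for all }j.$$
Suppose that
\begin{enumerate}
\item[(O1)] $U_{i}x\perp U_{j}x$ for all $x\in H$ and $i\ne j$.
\end{enumerate}
Then the operator $L:{\mathcal T}_{s}(H)\to{\mathcal T}_{s}(H')$ defined by
$$L(A)=\sum_{j}p_{j}U_{j}AU^{*}_{j}+\tr(A)\,C$$
will be called {\it standard}.
It sends all pure states into one isospectral class.
If the stronger condition
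\begin{enumerate}
\item[(O2)] $U_{i}(H)\perp U_{j}(H)$ for $i\ne j$
\end{enumerate}
holds, then $L$ sends every ${\mathcal S}_{\alpha}(H)$ into an isospectral class, whose eigenvalues are the numbers $\alpha_{i}p_{j}$ and the eigenvalues of $C$.
}\end{exmp}

\begin{exmp}{\rm
Let $U$ be an anti-unitary operator with $U^{2}=-1$.
Then $Ux\perp x$ for all $x$.
Thus $A\mapsto\frac12(A+UAU^{*})$ is standard, and its isometries do not satisfy (O2).
}\end{exmp}

The main result of the paper is the converse to Example \ref{ex-st}.

\begin{theorem}\label{theorem1}
Let $L:{\mathcal T}_{s}(H)\to{\mathcal T}_{s}(H')$ be a bounded linear operator such that
$$L({\mathcal S}_{\alpha}(H))\subset{\mathcal S}_{\lambda}(H')$$
for some $\alpha$ and $\lambda$. Suppose that at least one of the following conditions holds:
\begin{enumerate}
\item[(S1)] $\alpha$ is not flat,
\item[(S2)] $\liminf_{j\to\infty}j^{2}\lambda_{j}=0$.
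\end{enumerate}
Then $L$ is standard. If $\alpha_{2}>0$, then its isometries satisfy {\rm (O2)}.
\end{theorem}

\begin{rem}\label{rem1}{\rm
For any unit vectors $x,y$ the operator $\alpha_{1}(xx^{*}-yy^{*})$ is a difference of two elements of ${\mathcal S}_{\alpha}(H)$.
Hence a bounded linear operator sending ${\mathcal S}_{\alpha}(H)$ to states preserves the trace.
For the same reason, if $\alpha$ has finitely many non-zero terms, then a linear operator defined only on finite rank operators and sending ${\mathcal S}_{\alpha}(H)$ to states is automatically bounded in the trace norm and extends to ${\mathcal T}_{s}(H)$.

In particular, suppose that $L({\mathcal P}_{k}(H))\subset{\mathcal P}_{m}(H')$.
Theorem \ref{theorem1} applied to $\frac{k}{m}L$ gives
$$L(A)=U_{1}AU^{*}_{1}+\dots+U_{r}AU^{*}_{r}+k^{-1}\tr(A)P,$$
where $P$ is a projection of rank $m-rk$.
The operators obtained in \cite[Theorem 2]{Pankov} are those with $r=1$.
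}\end{rem}

The {\it R\'enyi entropy} of order $q\ne1$ of a state $A$ is $(1-q)^{-1}\log\tr A^{q}$.
The order $q=1$ corresponds to the {\it von Neumann entropy} $-\tr A\log A$.

\begin{theorem}\label{theorem2}
Let $L:{\mathcal T}_{s}(H)\to{\mathcal T}_{s}(H')$ be a bounded linear operator which sends the elements of some class ${\mathcal S}_{\alpha}(H)$ to states.
Suppose that the states $L(A)$, $A\in{\mathcal S}_{\alpha}(H)$, satisfy one of the following conditions:
\begin{enumerate}
\item[(E1)] for some $q\in(0,1/2]$ they have the same finite R\'enyi entropy of order $q$,
\item[(E2)] their ranks are bounded and they have the same von Neumann entropy.
\end{enumerate}
Then $L$ is standard. If $\alpha_{2}>0$, then its isometries satisfy {\rm (O2)}.
\end{theorem}

Recall that a {\it channel} is a completely positive trace preserving linear operator.

\begin{theorem}\label{theorem3}
For every flat $\alpha$ there are a Hilbert space $H'$ and a non-standard channel $L:{\mathcal T}_{s}(H)\to{\mathcal T}_{s}(H')$ such that
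$$L({\mathcal S}_{\alpha}(H))\subset{\mathcal S}_{\lambda}(H')\;\mbox{ and }\;\lambda_{j}=O(j^{-2}).$$
For the class of pure states one can take $\lambda_{j}=6/(\pi j)^{2}$.
\end{theorem}

So, the first two theorems are sharp in the following sense.
\begin{enumerate}
\item[$\bullet$] All bounded linear operators sending ${\mathcal S}_{\alpha}(H)$ into an isospectral class are standard if and only if $\alpha$ is not flat.
\item[$\bullet$] For flat $\alpha$, a bound $\lambda_{j}=O(\varepsilon_{j})$ with given $\varepsilon_{j}>0$ forces $L$ to be standard if and only if $\liminf j^{2}\varepsilon_{j}=0$.
\item[$\bullet$] A constant finite entropy of order $q>0$ forces $L$ to be standard if and only if $q\le1/2$. In particular, the bound on the ranks cannot be dropped from (E2).
\end{enumerate}
We do not classify the non-standard operators which exist for flat $\alpha$ and slowly decreasing $\lambda$.
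Neither do we treat the finite-dimensional case, where the answer is different.

\begin{exmp}{\rm
If $1<\dim H=n<\infty$ and $0<t<1$, then the depolarizing channel $A\mapsto(1-t)A+tn^{-1}\tr(A)\,{\rm Id}_{H}$ sends every isospectral class into an isospectral class and is not standard.
}\end{exmp}

\section{Preliminary}
For a compact operator $T$ we denote by $\mu(T)=(\mu_{1}(T),\mu_{2}(T),\dots)$ the non-increasing sequence of its singular values, completed by zeros if necessary, and put $\|T\|^{p}_{p}=\sum_{j}\mu_{j}(T)^{p}$.
We refer to \cite{Simon} for the basic properties of singular values and Fredholm determinants.

\subsection{Ultrapowers}
Fix a free ultrafilter ${\mathcal U}$ on the natural numbers.
The ultrapower of $H'$ is the Hilbert space of bounded sequences in $H'$ with the inner product $\lim_{\mathcal U}\langle\xi_{n},\eta_{n}\rangle$, modulo the sequences of norm zero.
We write it as $H'\oplus H''$, where $H'$ is formed by the constant sequences and $H''$ by the sequences tending weakly to zero along ${\mathcal U}$.
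A bounded sequence of operators $T_{n}$ on $H'$ acts termwise on the ultrapower.
The resulting operator is denoted by $[T_{n}]$, and it does not change if finitely many $T_{n}$ are changed.
The following properties are immediate:
\begin{enumerate}
\item[$\bullet$] if $T$ is compact, then $[T]=T\oplus0$;
\item[$\bullet$] if $T_{n}\to0$ weakly, then the compression of $[T_{n}]$ to $H'$ is zero;
\item[$\bullet$] if $T_{n}=T^{*}_{n}\to0$ strongly, then $[T_{n}]$ is of the form $0\oplus T''$.
\end{enumerate}

\begin{lemma}\label{lemma-ultra}
Let $T_{n}$ be positive operators with bounded traces.
\begin{enumerate}
\item[(A)] $[T_{n}]$ is a positive trace class operator and $\mu_{j}([T_{n}])=\lim_{\mathcal U}\mu_{j}(T_{n})$.
\item[(B)] Suppose that $0<q<1$ and the numbers $\tr T^{q}_{n}$ are bounded. Then
$$\delta(T_{n}):=\lim_{\mathcal U}\tr T^{q}_{n}-\tr[T_{n}]^{q}\ge0.$$
If $T'_{n}$ is another such sequence and $T_{n}\le tT'_{n}+B$, where $t>0$, $B\ge0$ and $\tr B^{q}<\infty$, then $\delta(T_{n})\le t^{q}\delta(T'_{n})$.
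\end{enumerate}
\end{lemma}

\begin{proof}
(A). Uniformly in $n$, the operator $T_{n}$ is within $O(1/m)$ in norm of the sum of the first $m$ terms of its spectral decomposition.
The corresponding eigenvectors define orthonormal vectors of the ultrapower, and the statement follows.

(B). Put $\tau_{m}(T)=\sum_{j>m}\mu_{j}(T)^{q}$. By (A),
$\delta(T_{n})=\lim_{m}\lim_{\mathcal U}\tau_{m}(T_{n})$.
For positive $X,Y$ we have $\tr(X+Y)^{q}\le\tr X^{q}+\tr Y^{q}$, see \cite{McCarthy}.
We apply this to $tT'_{n}$ and $B$ with their $m$ largest eigenvalues removed.
The min-max principle gives $\tau_{2m}(T_{n})\le t^{q}\tau_{m}(T'_{n})+\tau_{m}(B)$, and we pass to the limits.
\end{proof}

\subsection{Split triples}
Let $K,K'$ be Hilbert spaces.
Consider Hilbert--Schmidt operators $M:K\to K'$, $R\ge0$ on $K'$ and $Q\ge0$ on $K$.
Put $G=R\oplus Q$ and
$$M_{z}=\sqrt{z}\,(1+zR^{2})^{-1/2}M(1+zQ^{2})^{-1/2},\qquad z>0.$$
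We say that the triple $(M,R,Q)$ {\it splits} if there is a contraction $V:K\to K'$ such that
\begin{equation}\label{eq-split}
V^{*}VQ=Q,\quad RVQ=0,\quad MQ=VQ^{2},\quad MM^{*}=R^{2}+VQ^{2}V^{*}.
\end{equation}
We need the following case of Rosenblum's operator Fej\'er--Riesz theorem.

\begin{theorem}[see {\cite[Theorem 2.1]{DR}}]\label{FR}
If $F(\theta)=F_{-1}e^{-i\theta}+F_{0}+F_{1}e^{i\theta}$, where $F_{j}$ are bounded operators on a Hilbert space, and $F(\theta)\ge0$ for all real $\theta$, then
$$F(\theta)=(W_{0}+e^{i\theta}W_{1})^{*}(W_{0}+e^{i\theta}W_{1})$$
for some bounded operators $W_{0},W_{1}$ on this space.
\end{theorem}

\begin{lemma}\label{lemma-split}
Suppose that $\|M\|_{2}=\|G\|_{2}$. The triple splits in each of the following cases:
\begin{enumerate}
\item[(A)] $\|M_{z}\|\le1$ for all $z$, $\mu(M)=\mu(G)$ and $\liminf j\mu_{j}(G)=0$;
\item[(B)] $\|M_{z}\|\le1$ for all $z$ and $\|G\|_{p}\le\|M\|_{p}<\infty$ for some $p\in(0,1]$;
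\item[(C)] $M$ is of finite rank, $G$ is of finite rank $r$, and for every $s\ge0$
$$\lim_{z\to\infty}\det(1+sM_{z}M^{*}_{z})=(1+s)^{r}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $\|M_{z}\|\le1$ for all $z$. This means that
$$1+tB+t^{2}G^{2}\ge0\;\mbox{ for all real }t,\;\mbox{ where }\;B=\begin{pmatrix}0&M\\M^{*}&0\end{pmatrix}.$$
Put $u=\cos(\theta/2)$, $v=\sin(\theta/2)$ and apply Theorem \ref{FR} to $u^{2}+uvB+v^{2}G^{2}$.
We can write $e^{-i\theta/2}(W_{0}+e^{i\theta}W_{1})=uY_{0}+vY_{1}$, and then
$$Y^{*}_{0}Y_{0}=1,\qquad Y^{*}_{1}Y_{1}=G^{2},\qquad B=Y^{*}_{0}Y_{1}+Y^{*}_{1}Y_{0}.$$
By the polar decomposition of $Y_{1}$, we have $B=WG+GW^{*}$ for a contraction $W$.
The upper right corner of this equality gives contractions $S_{1},S_{2}:K\to K'$ with
\begin{equation}\label{eq-M}
M=RS_{1}+S_{2}Q.
\end{equation}
Let $M=\sum_{j}\mu_{j}(M)\xi_{j}\eta^{*}_{j}$ and $G=\sum_{j}\mu_{j}(G)u_{j}u^{*}_{j}$ be singular value decompositions containing only non-zero terms. Put
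$$V=\sum_{j}\xi_{j}\eta^{*}_{j},\qquad X=S_{1}V^{*}\oplus V^{*}S_{2}.$$
Then $X$ is a contraction. We show that $XG=G$ in the cases (A) and (B).

(A). Let $V_{n}=\sum_{j\le n}\xi_{j}\eta^{*}_{j}$ and $X_{n}=S_{1}V^{*}_{n}\oplus V^{*}_{n}S_{2}$.
The contraction $X_{n}$ has rank at most $2n$.
So, the numbers $d_{nj}=\re\langle X_{n}u_{j},u_{j}\rangle$ satisfy $d_{nj}\le1$ and $\sum_{j}|d_{nj}|\le2n$.
Write $\mu_{j}=\mu_{j}(M)=\mu_{j}(G)$. By \eqref{eq-M},
$$\sum_{j\le n}\mu_{j}=\tr V^{*}_{n}M=\tr X_{n}G=\sum_{j}\mu_{j}d_{nj}.$$
Therefore,
$$\sum_{j\le n}\mu_{j}(1-d_{nj})=\sum_{j>n}\mu_{j}d_{nj}\le2n\mu_{n}.$$
The right-hand side tends to zero along a subsequence, and $X_{n}\to X$ strongly.
Hence $\re\langle Xu_{j},u_{j}\rangle=1$, i.e. $Xu_{j}=u_{j}$ for all $j$.

(B). Here $M$ and $G$ are of trace class. For $t>0$ the function
$$\kappa_{t}(T)=\sum_{j}\min(\mu_{j}(T),t)=\min_{F}\,(\|T-F\|_{1}+t\rank F)$$
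is subadditive, so \eqref{eq-M} gives $\kappa_{t}(M)\le\kappa_{t}(G)$.
For large $t$ this reads $\|M\|_{1}\le\|G\|_{1}$, and the equality holds if $p=1$.
If $p<1$, then the formula
$$\|T\|^{p}_{p}=p(1-p)\int^{\infty}_{0}\kappa_{t}(T)\,t^{p-2}\,dt$$
shows that $\kappa_{t}(M)=\kappa_{t}(G)$ for almost all $t$, and again $\|M\|_{1}=\|G\|_{1}$.
Thus $\tr XG=\tr V^{*}M=\tr G$, which implies that $Xu_{j}=u_{j}$ for all $j$.

So, $XG=G$ in both cases.
For $\xi$ in the range of $R$ we get $\langle V^{*}\xi,S^{*}_{1}\xi\rangle=\|\xi\|^{2}$, hence $S^{*}_{1}\xi=V^{*}\xi$ and $\|V^{*}\xi\|=\|\xi\|$.
Similarly, $S_{2}\eta=V\eta$ and $\|V\eta\|=\|\eta\|$ for $\eta$ in the range of $Q$. Consequently,
$$VV^{*}R=R,\qquad V^{*}VQ=Q,\qquad M=RV+VQ,$$
$$(MM^{*})^{1/2}=MV^{*}=R+VQV^{*}.$$
Now $\|M\|_{2}=\|G\|_{2}$ gives $\tr(R\,VQV^{*})=0$.
Both factors are positive, so their product is zero. Then $RVQ=0$, and \eqref{eq-split} follows.

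(C). Let $P,P'$ be the projections on the ranges of $R,Q$.
Let $R^{+},Q^{+}$ be the inverses of $R,Q$ on these ranges, extended by zero.
Since $M_{z}$ remains bounded as $z\to\infty$, we have $(1-P)M(1-P')=0$. Then $M_{z}$ tends to $V_{1}+V$, where
$$V_{1}=R^{+}M(1-P'),\qquad V=(1-P)MQ^{+}.$$
By the assumption, $V_{1}+V$ is a partial isometry of rank $r=\rank R+\rank Q$.
The operators $V_{1},V$ have orthogonal ranges and so do their adjoints.
Their ranks are at most $\rank R$ and $\rank Q$, respectively.
Hence $V_{1}V^{*}_{1}=P$ and $V^{*}V=P'$.
The summands in $M=RV_{1}+VQ+PMP'$ are orthogonal in the Hilbert--Schmidt sense, so
$\|M\|^{2}_{2}=\|G\|^{2}_{2}+\|PMP'\|^{2}_{2}$.
Thus $M=RV_{1}+VQ$. Since $V_{1}Q=0$ and $RV=0$, we get \eqref{eq-split}.
\end{proof}

\subsection{Isospectral families}
The next statement is a form of the second order perturbation formula.

\begin{lemma}\label{lemma-second}
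Let $F(t)=F_{0}+tF_{1}+t^{2}F_{2}+\dots$ be a real analytic family of positive compact operators such that $\mu(F(t))$ is constant.
Let $\ell=\|F_{0}\|>0$ and $F_{0}v=\ell v$. Then the function
$$w\mapsto\langle(\ell-F_{0})w,w\rangle-2\re\langle F_{1}v,w\rangle-\langle F_{2}v,v\rangle$$
is non-negative and attains the value zero.
\end{lemma}

\begin{proof}
The spectral projection of $F(t)$ at $\ell$ is analytic in $t$.
Applying it to $v$, we get vectors $v(t)=v+tw_{1}+t^{2}w_{2}+\dots$ with $F(t)v(t)=\ell v(t)$. Then
$$(\ell-F_{0})w_{1}=F_{1}v,\qquad(\ell-F_{0})w_{2}=F_{1}w_{1}+F_{2}v.$$
The inner product of the second equality with $v$ gives $-\langle F_{2}v,v\rangle=\langle(\ell-F_{0})w_{1},w_{1}\rangle$.
So, our function is $\langle(\ell-F_{0})(w-w_{1}),w-w_{1}\rangle$.
\end{proof}

\section{Proof of Theorems 1 and 2}
Let $L$ be as in one of these theorems and let $a=\alpha_{1}$.
Take an orthonormal sequence $(f_{i})$ in $H$.
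The operators $L(f_{i}f^{*}_{i})$ are bounded in the trace norm and supported on a separable subspace.
Passing to a subsequence, we assume that they converge weakly to some $C\in{\mathcal T}_{s}(H')$. Put
$$L_{0}(A)=L(A)-\tr(A)\,C,\qquad\Phi(A)=\tr(A)\,C+aL_{0}(A),$$
and extend these operators complex-linearly.

Let $x$ be a unit vector orthogonal to all but finitely many $f_{i}$.
For large $n$ the operator $axx^{*}+\sum_{i\ge2}\alpha_{i}f_{n+i}f^{*}_{n+i}$ belongs to ${\mathcal S}_{\alpha}(H)$, and its image under $L$ tends weakly to $\Phi(xx^{*})$.
Such vectors are dense in the unit sphere.
Hence $\Phi$ is positive and $\tr\Phi(xx^{*})\le1$ for all unit $x$.
This trace does not depend on $x$ by Remark \ref{rem1}.
Also, $C\ge0$, since $C$ is the weak limit of $\Phi(f_{i}f^{*}_{i})$.

\begin{lemma}\label{lemma-e}
There is an orthonormal sequence $(e_{n})$ such that $L_{0}(e_{n}e^{*}_{n})\to0$ strongly.
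\end{lemma}

\begin{proof}
Let $I$ be a set of $m$ indices and let $P_{I}$ be the projection on the span of $f_{i}$, $i\in I$.
For unit $\xi,\eta\in H'$ consider the sesquilinear form $\beta(x,y)=\langle\Phi(xy^{*})\xi,\eta\rangle$ on this span.
For unit $x$ we have $0\le\Phi(xx^{*})\le1$, hence
$$|\beta(x,x)|^{2}\le\langle\Phi(xx^{*})\eta,\eta\rangle.$$
Sum this inequality over an orthonormal basis diagonalizing the Hermitian part of $\beta$, and do the same for the skew-Hermitian part.
We get $\sum_{i,j\in I}|\beta(f_{i},f_{j})|^{2}\le2\langle\Phi(P_{I})\eta,\eta\rangle$.
Letting $\eta$ run through an orthonormal basis of $H'$, we obtain
\begin{equation}\label{eq-var}
\sum_{i,j\in I}\|\Phi(f_{i}f^{*}_{j})\xi\|^{2}\le2\tr\Phi(P_{I})\le2m.
\end{equation}

Choose a separable closed subspace of $H'$ containing the ranges of all $L_{0}(f_{i}f^{*}_{j})$ and a positive Hilbert--Schmidt operator $\Theta$ whose range is dense in this subspace.
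The operators $L_{0}(f_{i}f^{*}_{i})\Theta$ form a weakly null sequence in the Hilbert--Schmidt class.
Passing to a subsequence, we assume that the inner product of its $i$-th and $j$-th terms is at most $2^{-j}$ in absolute value for $i<j$.
Let $e=m^{-1/2}\sum_{i\in I}\varepsilon_{i}f_{i}$, where $\varepsilon_{i}$ are independent and uniformly distributed on the unit circle.
The expectation of $\|L_{0}(ee^{*})\Theta\|^{2}_{2}$ is equal to
$$\frac{1}{m^{2}}\Big\|\sum_{i\in I}L_{0}(f_{i}f^{*}_{i})\Theta\Big\|^{2}_{2}
+\frac{1}{a^{2}m^{2}}\sum_{i,j\in I,\;i\ne j}\|\Phi(f_{i}f^{*}_{j})\Theta\|^{2}_{2}.$$
Both terms are $O(1/m)$, the second one by \eqref{eq-var}.
Disjoint sets $I$ of growing sizes give orthonormal vectors $e_{n}$ with $\|L_{0}(e_{n}e^{*}_{n})\Theta\|_{2}\to0$.
The operators $L_{0}(e_{n}e^{*}_{n})$ are uniformly bounded and vanish on $\ker\Theta$, so they tend to zero strongly.
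\end{proof}

Fix such a sequence.
Denote by $H_{0}$ the dense subspace of vectors orthogonal to all but finitely many $e_{n}$.

\begin{lemma}\label{lemma-red}
The following statements hold.
\begin{enumerate}
\item[(A)] Under the assumptions of Theorem \ref{theorem1}, let $I$ be a finite set of indices and let $x_{i}\in H_{0}$, $i\in I$, be orthonormal. Then the operator
$$Y=C+\sum_{i\in I}\alpha_{i}L_{0}(x_{i}x^{*}_{i})$$
is positive, $\mu(Y)$ does not depend on the vectors $x_{i}$, and $\mu_{j}(Y)\le\lambda_{j}$.
\item[(B)] Under {\rm (E1)}, $\tr\Phi(xx^{*})^{q}$ is finite and the same for all unit $x\in H_{0}$.
\item[(C)] Under {\rm (E2)}, the operators $\Phi(xx^{*})$ with unit $x\in H_{0}$ have bounded ranks and the same value of $-\tr\Phi(xx^{*})\log\Phi(xx^{*})$.
\end{enumerate}
\end{lemma}

\begin{proof}
The operators $B_{n}=\sum_{i\notin I}\alpha_{i}L_{0}(e_{n+i}e^{*}_{n+i})$ tend to zero strongly, and $Y+B_{n}$ belongs to $L({\mathcal S}_{\alpha}(H))$ for large $n$.
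Thus $[Y+B_{n}]=Y\oplus B''$, where $B''$ does not depend on the vectors $x_{i}$.
Now (A) follows from Lemma \ref{lemma-ultra}(A).
The same holds for (C), where we take $I=\{1\}$ and $Y=\Phi(xx^{*})$.

Under (E1), Lemma \ref{lemma-ultra}(B) shows that
$$\tr Y^{q}+\tr(B'')^{q}+\delta(Y+B_{n})$$
is a finite constant. If $Y'$ corresponds to another unit vector, then $Y+B_{n}\le(Y'+B_{n})+Y$.
Hence $\delta(Y+B_{n})\le\delta(Y'+B_{n})$, and the equality holds by symmetry. This proves (B).
\end{proof}

We have $[L_{0}(e_{n}e^{*}_{n})]=0\oplus\Gamma$.
Here $\Gamma$ is a positive trace class operator on $H''$, since $C\oplus a\Gamma=[\Phi(e_{n}e^{*}_{n})]$.
Let $E$ be the closure of its range.
For $x\in H_{0}$ the operators $L_{0}(xe^{*}_{n}+e_{n}x^{*})$ tend to zero weakly, so
$$[L_{0}(xe^{*}_{n}+e_{n}x^{*})]=\begin{pmatrix}0&Z(x)\\Z(x)^{*}&Z'\end{pmatrix},$$
where $Z(x):H''\to H'$ is real-linear in $x$.
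The lower right corner of the positive operator $[\Phi((tx+e_{n})(tx+e_{n})^{*})]$ is $a(\Gamma+tZ')$.
Since $t$ is an arbitrary real number, $Z'=0$.

For a unit vector $x\in H_{0}$ we put $D=L_{0}(xx^{*})$ and $Z=Z(x)$.
We call $x$ {\it regular} if there is a linear isometry $J:E\to H'$ such that
$$CJ=0,\qquad D=J\Gamma J^{*},\qquad Z=J\Gamma.$$

\begin{lemma}\label{lemma-reg}
If all unit vectors of $H_{0}$ are regular, then $L$ is standard.
\end{lemma}

\begin{proof}
The equality $Z(x)=J(x)\Gamma$ determines a real-linear map $x\mapsto J(x)$ from $H_{0}$ to the operators $E\to H'$.
It extends to $H$ by continuity and satisfies
\begin{equation}\label{eq-J}
CJ(x)=0,\qquad J(x)^{*}J(x)=\|x\|^{2},\qquad L_{0}(xx^{*})=J(x)\Gamma J(x)^{*}.
\end{equation}
Write $J(x)=J_{+}(x)+J_{-}(x)$, where $J_{+}$ is linear and $J_{-}$ is conjugate-linear in $x$.
For unit $x$, replace $x$ by $e^{i\theta}x$ in \eqref{eq-J} and compare the Fourier coefficients. This gives
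$$J_{+}(x)^{*}J_{+}(x)+J_{-}(x)^{*}J_{-}(x)=1,\qquad J_{+}(x)\Gamma J_{-}(x)^{*}=0.$$
So, $\Pi(x)=J_{+}(x)^{*}J_{+}(x)$ satisfies $\Pi(x)\Gamma(1-\Pi(x))=0$.
Then $\Pi(x)\Gamma$ is self-adjoint, i.e. $\Pi(x)$ commutes with $\Gamma$.
Since $\Gamma$ is injective on $E$, it follows that $\Pi(x)$ is a projection.

Restrict these projections to an eigenspace of $\Gamma$ in $E$.
This space is finite-dimensional, so $\Pi_{\infty}=\lim_{\mathcal U}\Pi(e_{n})$ is a projection in it.
As $e_{n}\to0$ weakly, for unit $x\in H_{0}$ we have
$$\lim_{\mathcal U}\Pi\big((x+e_{n})/\sqrt2\big)=\tfrac12(\Pi(x)+\Pi_{\infty}).$$
The mean of two projections is a projection only if they coincide.
Hence $\Pi(x)$ is the same projection $\Pi$ for all unit vectors.

Choose an orthonormal basis $(\eta_{j})$ of $E$ formed by common eigenvectors of $\Gamma$ and $\Pi$.
Let $\Gamma\eta_{j}=p_{j}\eta_{j}$ and $U_{j}x=J(x)\eta_{j}$.
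Then $U_{j}$ is linear if $\Pi\eta_{j}=\eta_{j}$ and conjugate-linear if $\Pi\eta_{j}=0$.
By \eqref{eq-J}, the maps $U_{j}$ are isometries satisfying (O1), $CU_{j}=0$, and $L_{0}(A)=\sum_{j}p_{j}U_{j}AU^{*}_{j}$ for all $A$.
Finally, $\sum_{j}p_{j}+\tr C=1$, since $L$ preserves the trace.
\end{proof}

Now we fix a unit vector $x\in H_{0}$ and prove that it is regular.
For a real symmetric $2\times2$ matrix $X$ put
$$N(X)=\begin{pmatrix}C+X_{11}D&X_{12}Z\\X_{12}Z^{*}&X_{22}\Gamma\end{pmatrix}.$$
Then $N(X)=[C+L_{0}(X^{(n)})]$, where $X^{(n)}$ is the operator supported on the span of $x,e_{n}$ which has the matrix $X$ in this basis (the basis is orthonormal for large $n$).
We will also use the pencil
$$T(\sigma)=\begin{pmatrix}C+\sigma aD&\sigma aZ\\(1-\sigma)aZ^{*}&(1-\sigma)a\Gamma\end{pmatrix},\qquad\sigma\in{\mathbb C}.$$
For $0<\sigma<1$ it is similar to $N(aww^{*})$ with $w=(\sqrt{\sigma},\sqrt{1-\sigma})$; the similarity is given by ${\rm diag}(\sqrt{\sigma},\sqrt{1-\sigma})$.

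\begin{lemma}\label{lemma-S1}
Under {\rm (S1)}, the vector $x$ is regular.
\end{lemma}

\begin{proof}
Let $b$ be a term of $\alpha$ with $0<b<a$.
By Lemmas \ref{lemma-ultra} and \ref{lemma-red}, we have the following:
\begin{enumerate}
\item[$(*)$] if $(u,v)$ is one of the pairs $(a,0)$, $(b,0)$, $(a,b)$, then $N(X)$ is a positive trace class operator and $\mu(N(X))$ is the same for all $X$ with the eigenvalues $u,v$.
\end{enumerate}
Rotating ${\rm diag}(v,u)$, we get a family $X(t)$ of such matrices with
\begin{equation}\label{eq-exp}
N(X(t))=\begin{pmatrix}C+vD&0\\0&u\Gamma\end{pmatrix}
+(u-v)\begin{pmatrix}t^{2}D&tZ\\tZ^{*}&-t^{2}\Gamma\end{pmatrix}+O(t^{3}).
\end{equation}
Let $\ell=\max(\|C\|,a\|\Gamma\|)$. This is the norm of $N(X)$ for the pair $(a,0)$; in particular, $C+aD\le\ell$.
If $\ell=0$, then all our operators are zero.
Suppose that $\ell>0$. We will split off a finite-dimensional summand.

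{\it Case 1: $\|C\|=\ell$.}
Let $C\xi=\ell\xi$. Apply Lemma \ref{lemma-second} to the vector $(\xi,0)$ and the families \eqref{eq-exp} with $v=0$ and $u\in\{a,b\}$.
We see that each of the two functions
$$h_{u}(\eta)=\langle(\ell u^{-1}-\Gamma)\eta,\eta\rangle-2\re\langle Z^{*}\xi,\eta\rangle-\langle D\xi,\xi\rangle$$
is non-negative and attains zero.
Since $h_{b}(\eta)>h_{a}(\eta)$ for $\eta\ne0$, the minimum of $h_{b}$ is attained at $\eta=0$.
Hence $\langle D\xi,\xi\rangle=0$ and $Z^{*}\xi=0$.
The inequality $C+aD\le\ell$ now gives $D\xi=0$.
So, $\ker(\ell-C)\oplus0$ reduces all $N(X)$, and they act on it as the scalar $\ell$.

{\it Case 2: $\|C\|<\ell$.}
Let $E_{0}=\ker(\ell-a\Gamma)$ and $\eta\in E_{0}$.
By convexity, $C+bD\le\ell$. Thus Lemma \ref{lemma-second} applies to the vector $(0,\eta)$ and the families \eqref{eq-exp} with $u=a$ and $v\in\{0,b\}$.
Each of the two functions
$$g_{v}(\xi)=\langle(\ell-C-vD)\xi,\xi\rangle+(a-v)\big(\ell a^{-1}\|\eta\|^{2}-2\re\langle Z\eta,\xi\rangle\big)$$
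is non-negative and attains zero. We have
$$a\,g_{b}(\xi)=(a-b)\,g_{0}(\xi)+b\,\langle(\ell-C-aD)\xi,\xi\rangle.$$
So, both summands vanish at a zero $\xi$ of $g_{b}$.
The only minimum point of $g_{0}$ is $J_{0}\eta:=a(\ell-C)^{-1}Z\eta$. Therefore $\xi=J_{0}\eta$ and
\begin{equation}\label{eq-xi}
(\ell-C)\xi=aZ\eta=aD\xi,\qquad\langle(\ell-C)\xi,\xi\rangle=\ell\|\eta\|^{2}.
\end{equation}
In particular, $J_{0}:E_{0}\to H'$ is injective.
Let $X$ be the matrix with all entries $a/2$.
By \eqref{eq-xi}, the quadratic form of the positive operator $\ell-N(X)$ vanishes at $(\xi,\eta)$.
Hence this vector is in the kernel, which gives $aZ^{*}\xi=\ell\eta$.
Now a direct calculation shows that for every real $\sigma$
$$T(\sigma)\binom{\sigma\xi}{(1-\sigma)\eta}=\ell\binom{\sigma\xi}{(1-\sigma)\eta},\qquad
T(\sigma)^{*}\binom{\xi}{\eta}=\ell\binom{\xi}{\eta}.$$

For each $z$ the function $\sigma\mapsto\det(1+zT(\sigma))$ is entire and constant on $(0,1)$, hence constant.
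So, the algebraic multiplicity of the eigenvalue $\ell$ of $T(\sigma)$ is $\dim E_{0}$ for all $\sigma$.
This means that the vectors $(\sigma J_{0}\eta,(1-\sigma)\eta)$, $\eta\in E_{0}$, fill the corresponding generalized eigenspace.
An eigenvector of $T(\sigma)^{*}$ for $\ell$ is orthogonal to the complementary spectral subspace of $T(\sigma)$, so it cannot be orthogonal to this generalized eigenspace.
Therefore $\sigma J^{*}_{0}J_{0}+1-\sigma$ is invertible for every real $\sigma$.
This is possible only if $J^{*}_{0}J_{0}=1$. Then \eqref{eq-xi} gives $\langle C\xi,\xi\rangle=0$, and we obtain
$$C\xi=0,\qquad D\xi=Z\eta=\ell a^{-1}\xi,\qquad Z^{*}\xi=\Gamma\eta=\ell a^{-1}\eta.$$
So, $J_{0}(E_{0})\oplus E_{0}$ reduces all $N(X)$, and $N(X)$ acts on it as a direct sum of copies of $\ell a^{-1}X$.

In both cases the restrictions of $C,D,Z,\Gamma$ to the orthogonal complement of the summand satisfy $(*)$, and we can repeat the argument.
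Each step removes a whole eigenspace of $C$ or $a\Gamma$ corresponding to the current value of $\ell$.
By compactness, these values reach or tend to zero.
Hence $C,D,Z,\Gamma$ vanish on the orthogonal complement of all the summands.
The subspaces $E_{0}$ span $E$, and the direct sum of the isometries $J_{0}$ is the required $J$.
\end{proof}

\begin{lemma}\label{lemma-S2}
Under each of {\rm (S2)}, {\rm (E1)}, {\rm (E2)}, the vector $x$ is regular.
\end{lemma}

\begin{proof}
Let $\rho=\Phi(xx^{*})=C+aD$. For $s\ge0$ put $y_{n}=\sqrt{s}\,x+e_{n}$ and
$$N_{s}=[\Phi(y_{n}y^{*}_{n})]=\begin{pmatrix}C+s\rho&\sqrt{s}\,aZ\\\sqrt{s}\,aZ^{*}&a\Gamma\end{pmatrix}\ge0.$$
Note that $y_{n}\in H_{0}$ and $\|y_{n}\|^{2}=1+s$ for large $n$.
Multiply $N_{s}$ on both sides by ${\rm diag}(s^{-1/2},1)$ and let $s\to\infty$. We get
$$\begin{pmatrix}\rho&aZ\\aZ^{*}&a\Gamma\end{pmatrix}\ge0.$$
Hence $aZ=M'(a\Gamma)^{1/2}$ for an operator $M':H''\to H'$ with $M'M'^{*}\le\rho$.
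Let $K=H''\oplus H'$, $K'=H'$ and
$$M=\big(M',\,(\rho-M'M'^{*})^{1/2}\big),\qquad R=C^{1/2},\qquad Q=(a\Gamma)^{1/2}\oplus0.$$
Then $MM^{*}=\rho$ and $aZ=MQ|_{H''}$. Also, $\mu(G^{2})=\mu(N_{0})$ for $G=R\oplus Q$.
If this triple splits, then \eqref{eq-split} shows that $x$ is regular with $J=V|_{E}$.
So, it is sufficient to verify the conditions of Lemma \ref{lemma-split}.

For $z>0$ the Schur complement of the lower right corner in $1+zN_{s}$ is equal to $1+zR^{2}+szM(1+zQ^{2})^{-1}M^{*}$. Therefore,
\begin{equation}\label{eq-det}
\det(1+zN_{s})=\det(1+zN_{0})\,\det(1+sM_{z}M^{*}_{z}).
\end{equation}

(S2). Let $\nu=\mu(\rho)$. By Lemmas \ref{lemma-ultra} and \ref{lemma-red}, we have $\mu(N_{s})=(1+s)\nu$ and $\nu_{j}\le\lambda_{j}$.
Thus $\mu_{j}(M)=\mu_{j}(G)=\sqrt{\nu_{j}}$ and $\liminf j\mu_{j}(G)=0$. By \eqref{eq-det},
$$\det(1+sM_{z}M^{*}_{z})=\prod_{j}\Big(1+s\,\frac{z\nu_{j}}{1+z\nu_{j}}\Big).$$
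Both sides are entire in $s$. Comparing their zeros, we get $\|M_{z}\|\le1$, and Lemma \ref{lemma-split}(A) applies.

(E1). Let $c=\tr\rho^{q}$. For every $\varepsilon>0$ we have
$$y_{n}y^{*}_{n}\le(1+\varepsilon)e_{n}e^{*}_{n}+(1+\varepsilon^{-1})s\,xx^{*},$$
and the same holds with $y_{n}$ and $e_{n}$ interchanged.
Since $\Phi$ is positive, Lemma \ref{lemma-ultra}(B) shows that $\delta=\delta(\Phi(y_{n}y^{*}_{n}))\ge0$ does not depend on $s$.
By Lemma \ref{lemma-red}(B),
\begin{equation}\label{eq-q}
\tr N^{q}_{s}=c(1+s)^{q}-\delta.
\end{equation}
For $s=0$ this gives $\|G\|_{2q}\le\|M\|_{2q}<\infty$.
The summable bound $\mu_{j}(\Phi(e_{n}e^{*}_{n}))\le(c/j)^{1/q}$ implies that
$\tr N_{0}=\lim_{\mathcal U}\tr\Phi(e_{n}e^{*}_{n})=\tr\rho$, i.e. $\|G\|_{2}=\|M\|_{2}$.

It remains to estimate $\|M_{z}\|$.
There is $c_{q}>0$ such that $t^{q}=c_{q}\int^{\infty}_{0}\log(1+zt)z^{-1-q}\,dz$ for all $t\ge0$.
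Let $\omega$ be the restriction to $(0,\infty)$ of the sum of the images of the measure $c_{q}z^{-1-q}\,dz$ under the functions $z\mapsto\mu_{j}(M_{z})^{2}$.
By \eqref{eq-det} and \eqref{eq-q},
$$\int\log(1+st)\,d\omega(t)=c(1+s)^{q}-c.$$
Differentiate this $m$ times at $s=1$ (the inequality $st/(1+st)\le\log(1+st)$ justifies differentiation under the integral sign). We obtain
$$\int\Big(\frac{2t}{1+t}\Big)^{m}d\omega(t)=2^{q}qc\prod^{m-1}_{i=1}\Big(1-\frac{q}{i}\Big)\le2c$$
for all $m\ge1$. Hence $\omega((1,\infty))=0$.
So, $\|M_{z}\|\le1$ for almost all $z$, and for all $z$ by continuity.
Lemma \ref{lemma-split}(B) applies with $p=2q$.

(E2). By Lemmas \ref{lemma-ultra} and \ref{lemma-red}, the operators $N_{s}/(1+s)$ are of finite rank and have the same trace and the same value of $-\tr Y\log Y$ as $\rho$.
In particular, $M$ and $G$ are of finite rank, $\|M\|_{2}=\|G\|_{2}$, and $T(\sigma)$ can be considered as a finite matrix.
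For $s>0$ and $\sigma=s/(1+s)$ it is similar to $N_{s}/(1+s)$.
Write its characteristic polynomial as $w^{d}\chi(w,\sigma)$, where $\chi(0,\sigma)$ is a non-zero polynomial, and let $r$ be the degree of $\chi$ in $w$.

We show that $\chi(0,\sigma)$ is constant by using the branching of the logarithm (compare \cite{BW}).
On a small interval in $(0,1)$ the roots $w_{1},\dots,w_{r}$ of $\chi$ are positive analytic functions of $\sigma$, and $\sum_{j}w_{j}\log w_{j}$ is constant.
Suppose that $\chi(0,\sigma_{0})=0$ for some $\sigma_{0}\in{\mathbb C}$.
Continue these functions analytically to a point near $\sigma_{0}$, make $r!$ turns around $\sigma_{0}$ and return along the same path.
Near $\sigma_{0}$ each $w_{j}$ is a holomorphic function of $(\sigma-\sigma_{0})^{1/r!}$ which vanishes to some order $n_{j}\ge0$, and not all $n_{j}$ are zero.
So, $w_{j}$ returns to itself and $\log w_{j}$ increases by $2\pi in_{j}$.
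Then $\sum_{j}n_{j}w_{j}=0$ on our interval, which contradicts the positivity of $w_{j}$.

Thus $\det(1+zN_{s})$ is a polynomial of degree $r$ in $z$ whose leading coefficient is a non-zero constant multiple of $(1+s)^{r}$.
By continuity, this holds for $s=0$ as well, so $\rank G=r$.
Letting $z\to\infty$ in \eqref{eq-det}, we get the condition of Lemma \ref{lemma-split}(C).
\end{proof}

\begin{proof}[Proof of Theorems \ref{theorem1} and \ref{theorem2}]
By Lemmas \ref{lemma-reg}--\ref{lemma-S2}, the operator $L$ is standard.
Suppose that $\alpha_{2}>0$.
Let $\varphi(t)$ be $t-t^{2}$ for Theorem \ref{theorem1}, $t^{q}$ for (E1) and $-t\log t$ for (E2).
This function is non-negative and strictly concave on $[0,1]$.
For $A=\sum_{i}\alpha_{i}x_{i}x^{*}_{i}\in{\mathcal S}_{\alpha}(H)$ let $\Omega$ be the Gram matrix of the vectors $\sqrt{\alpha_{i}p_{j}}\,U_{j}x_{i}$ with $\alpha_{i}>0$.
It has the same non-zero eigenvalues as $L_{0}(A)$.
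So, $\tr\varphi(\Omega)=\tr\varphi(L(A))-\tr\varphi(C)$ is a finite constant.
Jensen's inequality applied to each diagonal entry gives
\begin{equation}\label{eq-Jensen}
\tr\varphi(\Omega)\le\sum_{i,j}\varphi(\alpha_{i}p_{j}),
\end{equation}
and the equality holds only if $\Omega$ is diagonal.

Since $e_{n}\to0$ weakly, there is a subsequence $(e'_{m})$ such that $|\langle U_{j}e'_{m},U_{j'}e'_{m'}\rangle|\le1/m$ whenever $m'<m$ and $j,j'\le m$.
Take $x_{i}=e'_{n+i}$ and let $n\to\infty$.
By (O1) and dominated convergence, $\Omega$ tends to ${\rm diag}(\alpha_{i}p_{j})$ in the Hilbert--Schmidt norm.
Its eigenvalues converge, and Fatou's lemma gives the inequality opposite to \eqref{eq-Jensen}.
Hence $\Omega$ is diagonal for every choice of orthonormal $x_{i}$.
In particular, $U_{j}x\perp U_{j'}y$ whenever $x\perp y$.
Together with (O1), this implies (O2).
\end{proof}

\section{Proof of Theorem 3}
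Let ${\mathcal S}_{\alpha}(H)=k^{-1}{\mathcal P}_{k}(H)$.
Decompose $K=L^{2}(-\pi/2,\pi/2)$ into the subspaces $K_{+}$ and $K_{-}$ of even and odd functions.
The operator $-d^{2}/dt^{2}$ with the Dirichlet boundary conditions has the simple eigenvalues $j^{2}$, $j=1,2,\dots$.
Its eigenfunctions belong to $K_{+}$ for odd $j$ and to $K_{-}$ for even $j$.
Let $G$ be the inverse of its square root, and let $G_{\pm}$ be the restrictions of $G$ to $K_{\pm}$.
Then $G$ is a Hilbert--Schmidt operator which maps $K$ bijectively onto the Sobolev space $W^{1,2}_{0}$, and $\|(Gw)'\|=\|w\|$.
Therefore,
$$B=2G\Big(-i\frac{d}{dt}\Big)G$$
is a non-zero self-adjoint Hilbert--Schmidt operator. It maps $K_{+}$ into $K_{-}$ and $K_{-}$ into $K_{+}$.

\begin{lemma}\label{lemma-gauge}
Let $u,v$ be real numbers with $u^{2}+v^{2}=1$. The non-zero eigenvalues of the operator
$$N_{u,v}=\begin{pmatrix}u^{2}B^{2}+v^{2}G^{2}&uvBG\\uvGB&v^{2}G^{2}\end{pmatrix}$$
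on $K_{+}\oplus K_{-}$ are the numbers $j^{-2}$, $j=1,2,\dots$, and all of them are simple.
\end{lemma}

\begin{proof}
The self-adjoint operator
$$F=\begin{pmatrix}uB&vG\\vG&0\end{pmatrix}$$
on $K\oplus K$ maps each of the subspaces $K_{+}\oplus K_{-}$ and $K_{-}\oplus K_{+}$ into the other, and $N_{u,v}$ is the restriction of $F^{2}$ to the first of them.
So, for $\sigma>0$ the multiplicity of $\sigma^{2}$ as an eigenvalue of $N_{u,v}$ is equal to the multiplicity of $\sigma$ as an eigenvalue of $F$.
Eliminating the second coordinate, we see that it is the dimension of the kernel of $\sigma^{2}-\sigma uB-v^{2}G^{2}$.

For $w\in K$ put $f=Gw$ and $h(t)=e^{-iut/\sigma}f(t)$.
The map $w\mapsto h$ is a linear bijection of $K$ onto $W^{1,2}_{0}$, and
$$\langle(\sigma^{2}-\sigma uB-v^{2}G^{2})w,w\rangle=\|-i\sigma f'-uf\|^{2}-\|f\|^{2}=\sigma^{2}\|h'\|^{2}-\|h\|^{2}.$$
The kernel of the last Hermitian form is the Dirichlet eigenspace for $\sigma^{-2}$.
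It is one-dimensional if $\sigma^{-1}$ is an integer, and zero otherwise.
\end{proof}

Fix a unit vector $e\in H$ and put $W=(1-k^{-1}ee^{*})^{1/2}$.
Let $H'=K_{+}\oplus(H\otimes K_{-})$.
For $x\in H$ define a Hilbert--Schmidt operator $Y(x):K_{-}\to H'$ by
$$Y(x)\eta=\big(k^{-1/2}\langle x,e\rangle B\eta,\;Wx\otimes G\eta\big).$$
The formula
$$\Lambda(xx^{*})=Y(x)Y(x)^{*}+k^{-1}\big(\|x\|^{2}-|\langle x,e\rangle|^{2}\big)(G^{2}_{+}\oplus0)$$
defines a bounded completely positive operator $\Lambda:{\mathcal T}_{s}(H)\to{\mathcal T}_{s}(H')$.
Indeed, the first summand has the Kraus operators $x\mapsto Y(x)\eta_{j}$, where $(\eta_{j})$ is an orthonormal basis of $K_{-}$, and the second is a positive functional multiplied by a positive trace class operator.

Let $P\in{\mathcal P}_{k}(H)$.
Choose an orthonormal basis $x_{1},\dots,x_{k}$ of its range such that $x_{2},\dots,x_{k}$ are orthogonal to $e$ and $u=k^{-1/2}\langle x_{1},e\rangle\ge0$.
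Then $Wx_{i}=x_{i}$ for $i\ge2$. The vector $Wx_{1}$ is orthogonal to these vectors and has the norm $v=\sqrt{1-u^{2}}$.
Hence, up to zero summands, $\Lambda(P)$ is unitarily equivalent to the direct sum of $N_{u,v}$ and $k-1$ copies of $G^{2}_{-}$.
By Lemma \ref{lemma-gauge}, its non-zero eigenvalues do not depend on $P$.
They are the numbers $j^{-2}$, with multiplicity $1$ for odd $j$ and $k$ for even $j$, and their sum is $\pi^{2}(k+3)/24$.
Therefore,
$$L=\frac{24k}{\pi^{2}(k+3)}\,\Lambda$$
sends $k^{-1}{\mathcal P}_{k}(H)$ into a class ${\mathcal S}_{\lambda}(H')$ with $\lambda_{j}=O(j^{-2})$.
For $k=1$ we have $\lambda_{j}=6/(\pi j)^{2}$.
By Remark \ref{rem1}, $L$ preserves the trace, so it is a channel.

Suppose that $L$ is standard.
Then its constant term $C$ is the weak limit of $L(f_{n}f^{*}_{n})$ for any orthonormal sequence $(f_{n})$.
Taking $f_{n}\perp e$, we see that $C$ is a positive multiple of $G^{2}_{+}\oplus0$.
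The closure of the range of $C$ is $K_{+}$, so $K_{+}$ reduces every $L(A)$.
But the off-diagonal corner of $N_{u,v}$ is non-zero for $0<u<k^{-1/2}$.
This contradiction proves Theorem \ref{theorem3}. \qed

\end{document}
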